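\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lA}{\langle\!\langle}
\newcommand{\rA}{\rangle\!\rangle}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sD}{\mathscr D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\itx}{\int_0^t\!\!\int_{\T^3}}

\title[From disparate-mass mixtures to variable-density flow]
{From disparate-mass mixtures to variable-density incompressible flow:\\ The hard-sphere Boltzmann system and its fluid limits}
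\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We derive the variable-density incompressible Navier--Stokes and Euler equations from the three-dimensional Boltzmann system for a binary mixture of hard spheres. The mass ratio is the square of the Mach number, and the heavy species is rare in number but carries a finite share of the mass. A Chapman--Enskog computation identifies the viscosity, which decreases with the density when light molecules meet heavy ones about as often as they meet each other. We then prove, by the relative entropy method, that renormalized solutions with well-prepared data converge for as long as the fluid solution is smooth. The density contrast and the velocity may be arbitrarily large. The only bounds used on the kinetic solutions are those given by the entropy inequality. In the inviscid regime we obtain an explicit rate, with no relation imposed between the small parameters.
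\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An incompressible fluid whose density varies from point to point obeys the \emph{variable-density Navier--Stokes equations}
\begin{equation}\label{INS}
\begin{aligned}
&\pa_t\rho+u\cdot\nabla_x\rho=0,\qquad \nabla_x\cdot u=0,\\
&(1+\rho)(\pa_tu+u\cdot\nabla_xu)+\nabla_xp=\nabla_x\cdot(2\mu(\rho)S),\qquad S:=\tfrac12(\nabla_xu+(\nabla_xu)^t).
\end{aligned}
\end{equation}
We write the density as $1+\rho$ with $\rho>0$, which for a density bounded below is a choice of units. The case $\mu=0$ gives the variable-density Euler equations. These systems are standard models for mixtures of fluids and for dust-laden gases, see Lions \cite{L96}.

The passage from the Boltzmann equation to incompressible flow has been studied at length in the program of Bardos, Golse, and Levermore \cite{BGL93}, which starts from the renormalized solutions of DiPerna and Lions \cite{DL89}. After the work of Lions and Masmoudi \cite{LM01}, the Euler limit was proved by Saint-Raymond \cite{SR03} and the Navier--Stokes limit by Golse and Saint-Raymond \cite{GSR04,GSR09}, see also \cite{LM10}. In all these limits the density is constant to leading order.

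There is a reason for this restriction. In a single gas at uniform pressure, a density variation of order one is also a temperature variation of order one. In the viscous scaling this leads to the ghost-effect equations \cite{Sone} and not to \eqref{INS}. It also brings in the energy flux, which the entropy does not control. The recent relative entropy estimate of Alves \cite{A26} for the nonisothermal BGK model, for example, is conditional on uniform bounds. In an isothermal mixture of comparable masses a different obstacle appears: the entropy of mixing exceeds the kinetic energy by the inverse square of the Mach number.

For mixtures, fluid limits have been justified toward the Maxwell--Stefan system \cite{BB21}, toward incompressible two-fluid systems \cite{FQ}, and toward the acoustic system \cite{WWX26}. Collision operators with disparate masses were expanded by Degond and Lucquin-Desreux \cite{DLD96}. Bernard, Desvillettes, Golse, and Ricci \cite{BDGR17} formally obtained the Vlasov--Navier--Stokes system from a Boltzmann mixture, and Li and Xiong \cite{LX26} recently gave a rigorous derivation of that model. There the heavy species remains kinetic.

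System \eqref{INS} has been reached from \emph{kinetic-fluid} models, in the fine particle regime introduced by Goudon, Jabin, and Vasseur \cite{GJV04}. We refer to \cite{HKM24} and, for recent progress, to \cite{FLQW26,LW26}. In those works the Navier--Stokes equations for the carrier fluid, and hence the viscosity, are part of the starting model.

Our approach comes from the work of Cho, Choi, Hwang, and Song \cite{CCHS25} on isentropic two-phase flow. They give both phases a kinetic description, of BGK type, and form one entropy for the pair. The singular exchange terms cancel in the total momentum, and the slip velocities and stresses that remain are estimated by the entropy dissipation. We carry this idea over to the Boltzmann system at low Mach number. To our knowledge, the result is the first derivation of \eqref{INS}, viscous or inviscid, from a Boltzmann equation.

Let $F(t,x,v)$ and $f(t,x,w)$ be the distributions of the heavy and the light species on $\T^3\times\R^3$. The mass ratio and the ratio of the number densities both equal $\e^2$. Each velocity is measured in units of the thermal speed of its own species. We consider
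\begin{equation}\label{main}
\begin{aligned}
\pa_tF+v\cdot\nabla_xF&=\frac1{\tau\e^2}\mathcal D(F,f)+\alpha\,\cC(F),\\
\pa_tf+\frac1\e w\cdot\nabla_xf&=\frac1{\sigma\e^2}\cC(f)+\frac1\tau\cR(f,F),
\end{aligned}
\end{equation}
with $\sigma,\tau>0$ and $\alpha\ge0$. Here $\e$ is the Mach number, $\sigma$ is an inverse Reynolds number, and $\tau$ is the relaxation time of the heavy particles. With $d\omega$ the uniform probability measure on $\mathbb S^2$, the hard-sphere operators are
\begin{gather*}
\cC(f)=\iint B\,(f'f'_*-ff_*)\,dw_*d\omega,\qquad B=|(w-w_*)\cdot\omega|,\\
\mathcal D(F,f)=\iint b\,(F''f''-Ff)\,dwd\omega,\qquad
\cR(f,F)=\iint b\,(F''f''-Ff)\,dvd\omega,\qquad b=|z\cdot\omega|.
\end{gather*}
Here $z=w-\e v$, $w'=w-((w-w_*)\cdot\omega)\omega$, $w'_*=w+w_*-w'$, and $F''f''=F(v'')f(w'')$ with
\[
v''=v+\frac{2\e}{1+\e^2}(z\cdot\omega)\omega,\qquad w''=w-\frac2{1+\e^2}(z\cdot\omega)\omega.
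\]
The dimensionless form is that of \cite{BDGR17}, where $\sigma=\tau=1$, $\alpha=0$, and the mass ratio is an independent parameter. We instead let $\tau\to0$. In this scaling the temperature is uniform to leading order and the entropy of mixing is as large as the kinetic energy. Both obstacles described above therefore disappear.

We prove two results. If $\sigma\to0$, the limit is the Euler system, and the relative entropy is $O(\e^2+\sigma+\tau)$ for Maxwellian data (Theorem \ref{thm:E}). If $\sigma=1$ and $\e^2/\tau\to\lambda\in[0,\infty)$, the limit is the Navier--Stokes system with $\mu(\rho)=\nu(\lambda\rho)$, where $\nu$ is the strictly decreasing function of Lemma \ref{lem:nu} (Theorem \ref{thm:NS}). Spheres of equal material density correspond to $\tau\sim\e^{4/3}$, hence to $\lambda=0$. For $\lambda>0$ the heavy particles shorten the mean free path of the gas. This effect is lost if one first passes to a kinetic-fluid model.

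The method is that of Dafermos and Yau \cite{D79,Y91}, and our treatment of light--light collisions follows \cite{GLSR,SR03,GSR09}. The new work concerns heavy--light collisions. We test them against functions of the total momentum and the relative velocity of the colliding pair. This gives exact identities for the slip and for the heavy stress, and it recovers the density dependence of the viscosity without any compactness or upper bound for the heavy density.

Section \ref{sec:str} lists the structural properties of \eqref{main}. Section \ref{sec:CE} computes the viscosity. Section \ref{sec:RE} states the theorems and proves the inviscid one, and Section \ref{sec:NS} proves the viscous one. Appendix \ref{app:mom} contains elementary moment bounds, and Appendix \ref{app:ex} discusses the class of solutions.

\section{Structural properties: Collision invariants and the H-theorem}\label{sec:str}

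Let $M(w)=(2\pi)^{-3/2}e^{-|w|^2/2}$, $\varpi(w)=1+|w|$, and $A(w)=w\otimes w-\frac13|w|^2\mathbb I$. We write
\begin{gather*}
\la\phi\ra=\int\phi M\,dw,\qquad \|\phi\|_0^2=\la\phi^2\ra,\qquad \|\phi\|_1^2=\la\varpi\phi^2\ra,\qquad H(a|\bar a)=\int\Big(a\log\frac a{\bar a}-a+\bar a\Big)dw,\\
\lA\Xi\rA=\iiint\Xi\,BMM_*\,dwdw_*d\omega,\qquad \|\Xi\|_B^2=\lA\Xi^2\rA,\qquad [\phi]=\phi'+\phi'_*-\phi-\phi_*.
\end{gather*}
The orthogonal projection of $L^2(M\,dw)$ onto $\operatorname{span}\{1,w,|w|^2\}$ is denoted by $\Pi$. The average of $\phi$ over the sphere of radius $|z|$ is denoted by $\phi^\circ(z)$.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Geometry of heavy--light collisions}: In the variables $c=v+\e w$ and $z=w-\e v$,
\[
c''=c,\qquad z''=z-2(z\cdot\omega)\omega,\qquad |c|^2+|z|^2=(1+\e^2)(|v|^2+|w|^2).
\]
Thus $(v,w)\mapsto(v'',w'')$ is an orthogonal involution preserving $b$. It commutes with the Galilean shifts $(v,w)\mapsto(v+\xi,w+\e\xi)$. Hard-sphere scattering in three dimensions is isotropic:
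\begin{equation}\label{iso}
\int b\,\phi(z'')\,d\omega=\tfrac12|z|\,\phi^\circ(z).
\end{equation}

\item \emph{Conservation laws}: Set $\rho^\e=\int F\,dv$, $n^\e=\int f\,dw$, $j_F=\int vF\,dv$, and $j_f=\e^{-1}\int wf\,dw$. Since $c''=c$, the exchange terms cancel in the total momentum:
\begin{gather}
\pa_t\rho^\e+\nabla_x\cdot j_F=0,\qquad \pa_tn^\e+\nabla_x\cdot j_f=0,\label{mass}\\
\pa_t(j_F+j_f)+\nabla_x\cdot\Big(\int v\otimes v\,F\,dv+\frac1{\e^2}\int w\otimes w\,f\,dw+\fm\Big)=0.\label{mom}
\end{gather}
For classical solutions $\fm=0$. For renormalized solutions it is the defect measure of \cite{LM01}.

\item \emph{Entropy inequality}: Let $\mathfrak e=H(F|M)+\e^{-2}H(f|M)$, and let
\begin{gather*}
D_1=\frac14\iiint B(f'f'_*-ff_*)\log\frac{f'f'_*}{ff_*},\qquad
D_2=\frac12\iiint b\,(F''f''-Ff)\log\frac{F''f''}{Ff},\\
\sD=\frac{D_1}{\sigma\e^4}+\frac{D_2}{\tau\e^2}.
\end{gather*}
Discarding the entropy produced by heavy--heavy collisions, we have
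\begin{equation}\label{ent}
\int_{\T^3}\mathfrak e(t)\,dx+\frac12\operatorname{tr}\fm(t)(\T^3)+\itx\sD\,dxds\le\int_{\T^3}\mathfrak e(0)\,dx.
\end{equation}
From $(X-X_*)\log(X/X_*)\ge4(\sqrt X-\sqrt{X_*})^2$ we also get
\begin{equation}\label{hell}
\iiint B\big(\sqrt{f'f'_*}-\sqrt{ff_*}\big)^2\le D_1,\qquad \iiint b\,\big(\sqrt{F''f''}-\sqrt{Ff}\big)^2\le\tfrac12D_2.
\end{equation}
\end{enumerate}

\begin{definition}\label{def}
An admissible solution is a renormalized solution $(F,f)$ of \eqref{main}, weakly continuous in time with values in $L^1$ and with $\int\mathfrak e(0)\,dx<\infty$, which satisfies \eqref{mass}, \eqref{mom}, and, for a.e.\ $t$, \eqref{ent}. Here $\fm(t)$ is a measure on $\T^3$ with values in the nonnegative symmetric matrices.
\end{definition}

These are the solutions produced by the DiPerna--Lions scheme, see Appendix \ref{app:ex}. Of the renormalized formulation we use only the following. If $\Gamma\in C^1([0,\infty))$ and $\Gamma'$ has compact support, then
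\begin{equation}\label{ren}
M\Big(\pa_t+\frac1\e w\cdot\nabla_x\Big)\Gamma(f/M)=\Gamma'(f/M)\Big(\frac1{\sigma\e^2}\cC(f)+\frac1\tau\cR(f,F)\Big).
\end{equation}
Equations \eqref{mass}, \eqref{mom}, and \eqref{ren} are understood in the weak sense, initial data included.

\section{Formal derivation: The viscosity law}\label{sec:CE}

Take $\sigma=1$, $\tau\to0$, and $\e^2/\tau\to\lambda$. The expansion below serves only as motivation. The later proofs use only Lemma \ref{lem:nu} and the facts preceding it in Section \ref{ss:cell}.

\subsection{The expansion}
The dissipation forces $F\approx\rho M(v-u)$ and $f\approx M(w-\e u)$, with the same velocity $u$. Then \eqref{mass} gives the first line of \eqref{INS}, and the heavy momentum flux is $\rho u\otimes u+\rho\mathbb I$.

Write $f=M(w-\e u)(1+\e^2Y)$ and pass to the frame moving with $u$. To leading order the heavy particles are fixed scatterers. By \eqref{iso}, the terms of order one in the equation for $f$ give
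\[
(L+\lambda\rho L_0)Y=-A:S,\qquad L\phi=-\iint B[\phi]M_*\,dw_*d\omega,\qquad L_0\phi=\tfrac12|w|(\phi-\phi^\circ).
\]
The light momentum flux equals $u\otimes u+\la AY\ra$ up to a multiple of $\mathbb I$. It remains to solve for $Y$.

\subsection{The viscosity coefficient}\label{ss:cell}
Let $\mathcal X=\{\phi:\|\phi\|_1<\infty,\ \Pi\phi=0\}$. We recall the coercivity estimate of Hilbert and Grad for hard spheres (see \cite[Section 2]{GSR09}):
\begin{equation}\label{gap}
C^{-1}\|\phi\|_1\le\|[\phi]\|_B\le C\|\phi\|_1,\qquad\phi\in\mathcal X.
\end{equation}
For $s\ge0$, the form associated with $L+sL_0$ is
\[
\cQ_s(\phi_1,\phi_2)=\tfrac14\lA[\phi_1][\phi_2]\rA+\tfrac s2\la|w|(\phi_1-\phi_1^\circ)\phi_2\ra.
\]

\begin{lemma}\label{lem:nu}
For $s\ge0$ there is a unique matrix field $\hat A_s$ with entries in $\mathcal X$ such that $\cQ_s(\hat A_s,\phi)=\la A\phi\ra$ for all $\phi\in\mathcal X$. It depends smoothly on $s$ and has the form $\hat A_s=a_s(|w|)A(w)$. The function
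\[
\nu(s):=\tfrac1{10}\la\hat A_s:A\ra
\]
is smooth, positive, and strictly decreasing. Moreover, given $s_0,\delta>0$, there are functions $a_s^\delta$, lying in a finite-dimensional subspace of $C_c^\infty((0,\infty))$ and smooth in $s$, such that
\[
\|(a_s^\delta-a_s)A\|_1+\|\pa_s(a_s^\delta-a_s)A\|_1\le\delta,\qquad 0\le s\le s_0.
\]
\end{lemma}

\begin{proof}
The second part of $\cQ_s$ is bounded, symmetric, and nonnegative, since $\phi\mapsto\phi^\circ$ is an orthogonal projection in $L^2(|w|M\,dw)$. By \eqref{gap} and the Lax--Milgram theorem, $\hat A_s$ exists, is unique, and is smooth in $s$. By uniqueness it is symmetric, traceless, and $O(3)$-equivariant. Hence it is a radial multiple of $A$, as in \cite{DG94}. We have
\[
10\nu(s)=\sum_{i,j}\cQ_s(\hat A_{s,ij},\hat A_{s,ij})>0,\qquad 10\nu'(s)=-\tfrac12\la|w||\hat A_s|^2\ra<0.
\]
The functions $a_s$ and $\pa_sa_s$, $s\le s_0$, form a compact set for the norm $a\mapsto\|aA\|_1$, in which $C_c^\infty((0,\infty))$ is dense. We take for $a_s^\delta$ the orthogonal projection of $a_s$ onto a sufficiently large finite-dimensional subspace.
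\end{proof}

By isotropy, for radial $a$ and symmetric traceless $S$,
\begin{equation}\label{isoA}
\la a\,(A:S)A\ra=\tfrac15\la a\,A:A\ra\,S.
\end{equation}
So $Y=-\hat A_{\lambda\rho}:S$ gives $\la AY\ra=-2\nu(\lambda\rho)S$, and \eqref{mom} formally becomes the second line of \eqref{INS} with $\mu(\rho)=\nu(\lambda\rho)$.

\section{Rigorous derivation: Relative entropy and the inviscid limit}\label{sec:RE}

We call $(\rho,u,p)$ a \emph{smooth solution} of \eqref{INS} on $[0,T]$ if $\rho$, $u$, $\nabla_xu$, and $p$ belong to $C^1([0,T]\times\T^3)$ and $\rho>0$. Given such a solution, we define the local and the total relative entropy by
\[
\fh=H\big(F\,|\,\rho M(\cdot-u)\big)+\frac1{\e^2}H\big(f\,|\,M(\cdot-\e u)\big),\qquad \cH(t)=\int_{\T^3}\fh(t,x)\,dx.
\]

\begin{theorem}[Variable-density Euler limit]\label{thm:E}
Let $(\rho,u,p)$ be a smooth solution of \eqref{INS} on $[0,T]$ with $\mu=0$. There are $\e_0,C>0$, depending only on this solution and $T$, with the following property. For all $\e\le\e_0$, $\sigma,\tau\in(0,1]$, and $\alpha\ge0$, every admissible solution of \eqref{main} satisfies
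\[
\sup_{0\le t\le T}\cH(t)\le C\big(\cH(0)+\e^2+\sigma+\tau\big).
\]
\end{theorem}

\begin{theorem}[Variable-density Navier--Stokes limit]\label{thm:NS}
Let $\lambda\in[0,\infty)$, and let $(\rho,u,p)$ be a smooth solution of \eqref{INS} on $[0,T]$ with $\mu(\rho)=\nu(\lambda\rho)$. Consider admissible solutions of \eqref{main} with $\sigma=1$, arbitrary $\alpha=\alpha_\e\ge0$, and
\[
\e\to0,\qquad\tau=\tau_\e\to0,\qquad\lambda_\e:=\e^2/\tau_\e\to\lambda.
\]
If $\cH(0)\to0$, then $\sup_{0\le t\le T}\cH(t)\to0$.
\end{theorem}

By Lemma \ref{lem:mom}, the relative entropy controls the densities and the momentum of each species:
\[
\|\rho^\e-\rho\|_{L^1}+\e^{-1}\|n^\e-1\|_{L^1}+\|j_F-\rho u\|_{L^1}+\|j_f-u\|_{L^1}\le C\big(\sqrt{\cH}+\cH\big).
\]

\begin{remark}
Local Maxwellian data give $\cH(0)=0$, but the theorems also allow unbounded and discontinuous data. For the existence theory of \eqref{INS} we refer to \cite{LS78,CK04,D10}. The convergence holds on every interval on which the fluid solution is smooth. We make no claim past a singularity, nor about convergence to the global weak solutions of \cite{L96}.
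\end{remark}

\subsection{The relative entropy inequality}
Introduce the relative momenta and the stresses
\[
J_F=j_F-\rho^\e u,\quad J_f=j_f-n^\e u,\quad \Sigma_F=\int A(v-u)F\,dv,\quad \Sigma_f=\frac1{\e^2}\int A(w-\e u)f\,dw.
\]
Since $\rho$ is bounded above and below, Lemma \ref{lem:mom} gives
\begin{equation}\label{crude}
\begin{aligned}
|\rho^\e-\rho|+|J_F|+|\Sigma_F|&\le C(\sqrt\fh+\fh),\\
\|f-M(\cdot-\e u)\|_{L^1_w}+|n^\e-1|+\e|J_f|+\e^2|\Sigma_f|&\le C(\e\sqrt\fh+\e^2\fh).
\end{aligned}
\end{equation}
Set $\cH^\sharp=\cH+\frac12\operatorname{tr}\fm(\T^3)$.

\begin{lemma}\label{lem:RE}
In the setting of either theorem, for small $\e$ and a.e.\ $t\in(0,T)$,
\begin{multline*}
\frac12\cH^\sharp(t)+\itx\Big(\sD+S:\Sigma_f+J_f\cdot(\nabla_x\cdot2\mu S)\Big)\\
\le2\cH(0)+C\e^2+C\int_0^t\cH^\sharp\,ds+C\itx\big(|J_F-\rho J_f|+|\Sigma_F|\big).
\end{multline*}
\end{lemma}

\begin{proof}
Expanding the Maxwellians, we find
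\begin{equation}\label{expand}
\fh=\mathfrak e-u\cdot(j_F+j_f)+\tfrac12(\rho^\e+n^\e)|u|^2-\rho^\e\log\rho+\rho-1.
\end{equation}
We test \eqref{mom} with $u$, both equations \eqref{mass} with $\frac12|u|^2$, and the first of them with $\log\rho$. We then combine these with \eqref{ent}. Write $D_t=\pa_t+u\cdot\nabla_x$. Since $D_t\rho=0$ and $\nabla_x\cdot u=0$, the result is
\[
\cH^\sharp(t)+\itx\sD\le\cH(0)-\itx\Big(D_tu\cdot(J_F+J_f)+J_F\cdot\nabla_x\log\rho+S:(\Sigma_F+\Sigma_f)\Big)-\itx S:\fm(s,dx)\,ds.
\]
The last term is at most $C\int_0^t\cH^\sharp ds$. With $P=p-\rho$, the momentum equation in \eqref{INS} gives
\[
D_tu\cdot(J_F+J_f)+J_F\cdot\nabla_x\log\rho=(D_tu+\nabla_x\log\rho)\cdot(J_F-\rho J_f)+J_f\cdot(\nabla_x\cdot2\mu S)-J_f\cdot\nabla_xP.
\]
By \eqref{mass}, we have $\pa_t(n^\e-1)+\nabla_x\cdot((n^\e-1)u+J_f)=0$. Hence
\[
\itx J_f\cdot\nabla_xP=\Big[\int_{\T^3}(n^\e-1)P\,dx\Big]_0^t-\itx(n^\e-1)D_tP.
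\]
Finally, \eqref{crude} gives $\|P\|_{C^1}\int|n^\e-1|\,dx\le\frac12\cH+C\e^2$ for small $\e$.
\end{proof}

\subsection{Estimates of the slip and the stresses}\label{ss:pt}
The next estimates hold at each point $(t,x)$ where $\fh$ and $\sD$ are finite. At such a point we use the \emph{moving frame}: we replace $F(v)$ by $F(v+u)$ and $f(w)$ by $f(w+\e u)$, keeping the same letters. This leaves $D_1$ and $D_2$ unchanged, and the reference states become $\rho M$ and $M$. When $\fh\le1$, Lemma \ref{lem:mom} shows that $\int\varpi^2F$ and $\int\varpi^2f$ are bounded.

\begin{lemma}\label{lem:pair}
Let $\Phi(c,z)$ be bounded, with zero average over every sphere $|z|=\mathrm{const}$. Put
\[
I(\Phi)=\frac12\iint|z|\,\Phi\,Ff\,dvdw,\qquad N(\Phi)=\frac12\iint|z|\big(\Phi^2+(\Phi^2)^\circ\big)Ff\,dvdw.
\]
Then
\[
\iiint b\,\Phi\,(F''f''-Ff)=-I(\Phi),\qquad I(\Phi)^2\le\tfrac12D_2\,N(\Phi).
\]
\end{lemma}

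\begin{proof}
By the involution and \eqref{iso}, the first integral equals $\iiint b(\Phi''-\Phi)Ff=-I(\Phi)$. Likewise $N(\Phi)=\iiint b(\Phi''-\Phi)^2Ff$. Let $r=\sqrt{F''f''}-\sqrt{Ff}$, so that $F''f''-Ff=2r\sqrt{Ff}+r^2$. The function $\Phi''-\Phi$ is odd under the involution and $r^2$ is even. Therefore
\[
I(\Phi)=\frac12\iiint b\,(\Phi''-\Phi)(F''f''-Ff)=\iiint b\,(\Phi''-\Phi)\,r\sqrt{Ff}.
\]
The Cauchy--Schwarz inequality and \eqref{hell} finish the proof.
\end{proof}

\begin{lemma}\label{lem:heavy}
For small $\e$, we have $|J_F-\rho J_f|+|\Sigma_F|\le C\big(\fh+\e^2+\sqrt{\tau\sD}\big)$.
\end{lemma}

\begin{proof}
For $\fh>1$ this follows from \eqref{crude}. Assume $\fh\le1$, and recall that $D_2\le\e^2\tau\sD$.

We first take for $\Phi$ the components of $z/|z|$. Then $N(\Phi)\le C$ and
\[
\iint z\,Ff\,dvdw=\e(\rho^\e J_f-n^\e J_F).
\]
So Lemma \ref{lem:pair} gives $|\rho^\e J_f-n^\e J_F|\le C\sqrt{\tau\sD}$. The bound on the slip follows from \eqref{crude} and
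\[
J_F-\rho J_f=(n^\e J_F-\rho^\e J_f)+(1-n^\e)J_F+(\rho^\e-\rho)J_f.
\]

Next let $K$ be a symmetric traceless matrix of norm one. Direct expansion gives
\begin{equation}\label{cz}
\iint c\cdot Kz\,Ff\,dvdw=\e\Big((1-\e^2)J_F\cdot KJ_f-n^\e K:\Sigma_F+\e^2\rho^\e K:\Sigma_f\Big).
\end{equation}
The set $E=\{|v|^2+|w|^2\le\e^{-2}\}$ is defined by a condition on $|c|$ and $|z|$. We may thus take $\Phi=\mathbf 1_E\,c\cdot Kz/|z|$. On $E$ we have $|c|\le\varpi(v)$ and $|z|\le\varpi(w)$, so $N(\Phi)\le C$. The contribution of $E$ to \eqref{cz} is therefore at most $C\e\sqrt{\tau\sD}$.

Outside $E$ we have $1\le\e(|v|+|w|)$, and hence $|c||z|\le C\e\,\varpi(v)^2\varpi(w)^2$. Also one of $|v|$, $|w|$ exceeds $1/(2\e)$. By the tail bound of Lemma \ref{lem:mom}, this region contributes at most $C\e(\fh+\e^2)$.

By \eqref{crude}, $|J_F||J_f|+\e^2|\Sigma_f|\le C(\fh+\e^2)$, and $n^\e\ge\frac12$ for small $\e$. So \eqref{cz} gives the bound on $K:\Sigma_F$ for every $K$.
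\end{proof}

For the light species, set $G=f/M$ in the moving frame, and
\[
g=\frac{\sqrt G-1}\e,\qquad Y=\frac2\e(g-\Pi g),\qquad q=\frac{\sqrt{G'G'_*}-\sqrt{GG_*}}{\e^2},\qquad d=\|q\|_B.
\]
Then $\|g\|_0^2\le\fh$ and $d^2\le\e^{-4}D_1\le\sigma\sD$. Moreover,
\begin{equation}\label{q}
q=\tfrac12[Y]+g'g'_*-gg_*,\qquad \|g'g'_*-gg_*\|_B\le C\|g\|_0\|g\|_1,\qquad \|g\|_1\le C\sqrt\fh+\e\|Y\|_1.
\end{equation}
The following lemma adapts the relaxation estimates of \cite{SR03,GSR09}.

\begin{lemma}\label{lem:light}
For small $\e$,
\[
\|Y\|_1\le C(d+\fh),\qquad \la\varpi^2g^2\ra+|\Sigma_f-\la AY\ra|\le C(\fh+\e^2+\e d^2).
\]
\end{lemma}

\begin{proof}
Since $\Sigma_f=\la AY\ra+\la Ag^2\ra$, it suffices to bound $\|Y\|_1$ and $\la\varpi^2g^2\ra$. From $\e^2g^2\le G+1$ and Lemma \ref{lem:mom},
\begin{equation}\label{tail}
\la\varpi^2g^2\mathbf 1_{|w|\ge R}\ra\le C\fh+C\e^{-2}(1+R)^{-4},\qquad R\ge0.
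\end{equation}
In particular $\|Y\|_1<\infty$, and \eqref{gap} and \eqref{q} yield
\[
\|Y\|_1\le C\big(d+\fh+\e\sqrt\fh\,\|Y\|_1\big).
\]
Fix $\kappa\in(0,\frac12)$ so small that the last term can be absorbed when $\e^2\fh\le\kappa$.

Suppose $\e^2\fh\le\kappa$. The first bound follows. Choose $R=(\e^2\fh+\e^4)^{-1/4}\in[1,\e^{-1}]$. Then the right-hand side of \eqref{tail} is at most $C(\fh+\e^2)$. Since $R\e^2\fh\le1$, we also have
\[
\la\varpi^2g^2\mathbf 1_{|w|<R}\ra\le C\fh+CR\e^2\|Y\|_1^2\le C(\fh+\e d^2).
\]

Suppose $\e^2\fh>\kappa$. Then \eqref{tail} with $R=0$ gives $\la\varpi^2g^2\ra\le C\fh$. Hence $\|Y\|_1\le C\sqrt\fh/\e\le C\fh$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:E}}
By Lemmas \ref{lem:heavy} and \ref{lem:light}, for small $\e$,
\begin{align*}
|S:\Sigma_f|+C\big(|J_F-\rho J_f|+|\Sigma_F|\big)&\le C\big(\fh+\e^2+\sqrt{(\sigma+\tau)\sD}+\e\sD\big)\\
&\le\sD+C(\fh+\e^2+\sigma+\tau).
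\end{align*}
Lemma \ref{lem:RE} with $\mu=0$ then gives
\[
\cH^\sharp(t)\le C\big(\cH(0)+\e^2+\sigma+\tau\big)+C\int_0^t\cH^\sharp\,ds
\]
for a.e.\ $t$. Gr\"onwall's lemma proves the estimate for a.e.\ $t$. It extends to every $t$, because $(F,f)$ is weakly continuous in time and the relative entropy is weakly lower semicontinuous.\qed

\section{Rigorous derivation: The viscous limit}\label{sec:NS}

We now work under the assumptions of Theorem \ref{thm:NS}, so that $\sD=\e^{-4}(D_1+\lambda_\e D_2)$. By \eqref{expand} and Lemma \ref{lem:mom}, the quantities $1+\fh$ and $1+\mathfrak e$ are comparable. Hence \eqref{ent} gives
\begin{equation}\label{apriori}
\operatorname*{ess\,sup}_{t\le T}\int_{\T^3}(\mathfrak e+\fh)\,dx+\int_0^T\!\!\int_{\T^3}\sD\le C.
\end{equation}
The stress $\Sigma_f$ is no longer small, and it has to be balanced against the dissipation.

Fix $\delta\in(0,1)$. With $a^\delta_s$ from Lemma \ref{lem:nu} and $s_0>\lambda\max\rho$, define
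\[
\psi(t,x,w)=a^\delta_{\lambda\rho}(|w|)\,A(w):S,\qquad\chi=\tfrac12|w|\psi.
\]
Both functions are smooth, even, and compactly supported in $w$. They have zero spherical averages, and hence belong to $\mathcal X$. By Lemma \ref{lem:nu} and \eqref{isoA}, we have $\|\psi\|_1\le C$ and $\la\psi A\ra=2\mu_\delta S$, where $\|\mu_\delta-\mu(\rho)\|_{C^1}\le C\delta$. Furthermore, for $\phi\in\mathcal X$,
\begin{equation}\label{cell}
\Big|S:\la A\phi\ra-\tfrac14\lA[\psi][\phi]\rA-\lambda\rho\la\chi\phi\ra\Big|\le C\delta\|\phi\|_1.
\end{equation}

In this section $C$ and $O(\cdot)$ are independent of $\delta$. This matters, because $C$ will enter Gr\"onwall's lemma. Constants that may depend on $\delta$ are written $C_\delta$ and $O_\delta(\cdot)$, and $\e$ is small depending on $\delta$. We set
\[
\gamma_\e=\sqrt\e+\sqrt\tau+|\lambda_\e-\lambda|\to0.
\]

\subsection{The moment equation}
Choose $\Gamma\in C^1$ with $\Gamma(1)=0$ and $\mathbf 1_{[0,4]}\le\Gamma'\le\mathbf 1_{[0,5]}$. In the original frame, let $\beta=\Gamma'(f/M)$ and $\tilde\psi=\psi(t,x,w-\e u)$. Define
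\[
Z=Z_1+Z_2,\qquad Z_1=\frac1{\e^2}\int\tilde\psi\,\beta\,\cC(f)\,dw,\qquad Z_2=\frac{\lambda_\e}{\e^2}\int\tilde\psi\,\beta\,\cR(f,F)\,dw.
\]

\begin{lemma}\label{lem:moment}
For a.e.\ $t\in(0,T)$,
\[
\Big|\itx\Big(J_f\cdot(\nabla_x\cdot2\mu S)+Z-2\mu|S|^2\Big)\Big|\le C\delta+C_\delta\e.
\]
\end{lemma}

\begin{proof}
Let $h=\e^{-1}M\,\Gamma(f/M)$. By \eqref{ren},
\[
(\e\pa_t+w\cdot\nabla_x)h=\e^{-2}\beta\,(\cC(f)+\lambda_\e\cR(f,F)).
\]
By \eqref{apriori} and Lemma \ref{lem:mom}, $h$ is bounded in $L^\infty_tL^1_{x,w}$, and it differs from $\e^{-1}(f-M)$ by $O(\e)$ in that space. With $\zeta(w)=w\cdot\nabla_x\psi(t,x,w)$, we have
\[
(\e\pa_t+w\cdot\nabla_x)\tilde\psi=\zeta(w-\e u)+O_\delta(\e).
\]
Testing with $\tilde\psi$ therefore gives
\[
\itx Z=-\itx\frac1\e\int(f-M)\,\zeta(w-\e u)\,dw+O_\delta(\e).
\]
In the moving frame, the inner expression is $\la\zeta\,(u\cdot w+2\Pi g+\e Y+\e g^2)\ra+O_\delta(\e)$. Since $\zeta$ is odd, we have $\la\zeta\,2\Pi g\ra=\la\zeta w\ra\cdot2\la wg\ra$. Also
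\[
2\la wg\ra=J_f-\e\la wg^2\ra,\qquad \la\zeta w\ra=\nabla_x\cdot\la\psi A\ra=\nabla_x\cdot(2\mu_\delta S).
\]
By Lemma \ref{lem:light} and \eqref{apriori}, the terms containing $Y$ and $g^2$ contribute $O_\delta(\e)$. Thus
\[
\itx Z=-\itx(u+J_f)\cdot(\nabla_x\cdot2\mu_\delta S)+O_\delta(\e).
\]
We replace $\mu_\delta$ by $\mu$, at a cost $C\delta$, and integrate by parts in the term containing $u$.
\end{proof}

\subsection{Estimate of the dissipation}
We return to the pointwise setting of Section \ref{ss:pt}. In the moving frame $\tilde\psi$ becomes $\psi(w)$. On its support the ratio of the two Maxwellians lies in $[\frac12,2]$. So on that support
\begin{equation}\label{beta}
\mathbf 1_{G\le2}\le\beta\le\mathbf 1_{G\le10}.
\end{equation}
Put $r=\e^{-2}(\sqrt{F''f''}-\sqrt{Ff})$ and $\|r\|^2=\iiint b\,r^2$. Then $2\lambda_\e\|r\|^2\le\sD$, and
\begin{equation}\label{Z}
Z_1=\lA\psi\beta\,q\,(2\sqrt{GG_*}+\e^2q)\rA,\qquad Z_2=\lambda_\e\iiint b\,\psi\beta\,r\,(2\sqrt{Ff}+\e^2r).
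\end{equation}
The next lemma is where the density dependence of the viscosity enters.

\begin{lemma}\label{lem:cross}
If $\fh\le1$, then
\[
\lambda_\e\e^{-4}D_2-Z_2\ge-\lambda\rho^\e\la\chi\,(Y+\psi)\ra-C\fh-C_\delta\gamma_\e(1+\sD).
\]
\end{lemma}

\begin{proof}
Let $\varphi(c)=\varphi_0(\sqrt\e\,c)$, where $\varphi_0$ is smooth and $\mathbf 1_{|c|\le1}\le\varphi_0\le\mathbf 1_{|c|\le2}$. We apply Lemma \ref{lem:pair} to $\Phi=\psi(z)\varphi(c)$ and write
\[
U=\e^{-2}I(\Phi)=\e^{-2}\iint\chi(z)\varphi(c)\,Ff\,dvdw.
\]
We will use that $c=\tilde v+\e z$, where $\tilde v=(1+\e^2)v$.

\emph{Step 1: Comparison of $Z_2$ with $U$.} Let $\Theta=\psi(w)\beta-\Phi$. Lemma \ref{lem:pair} and \eqref{Z} give
\[
Z_2+\lambda_\e U=\lambda_\e\iiint b\,\Theta\,r\,(2\sqrt{Ff}+\e^2r).
\]
We have $|\Theta|\le C_\delta$. More precisely, by \eqref{beta},
\[
|\Theta|\le|\psi(w)|\mathbf 1_{G>2}+C_\delta\min(1,\e|v|)+|\psi(z)|\mathbf 1_{|v|\ge\frac12\e^{-1/2}}.
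\]
Now $b\le|w|+\e|v|$, $\int_{G>2}f\le C\e^2$, and the second moments of $F$ and $f$ are bounded. Hence $\iiint b\,\Theta^2Ff\le C_\delta\e$, and so
\begin{equation}\label{s1}
|Z_2+\lambda_\e U|\le C_\delta\sqrt\e\,(1+\sD).
\end{equation}

\emph{Step 2: Lower bound for $D_2$.} The function $\mathcal N(z)=\frac12|z|(\psi^2+(\psi^2)^\circ)$ is smooth and compactly supported, with $\la\mathcal N\ra=2\la\chi\psi\ra$. By \eqref{crude},
\[
N(\Phi)\le\iint\mathcal N(w-\e v)\,Ff\,dvdw\le2\rho^\e\la\chi\psi\ra+C_\delta\e.
\]
Lemma \ref{lem:pair} gives $2|U|\le\e^{-4}D_2+\frac12N(\Phi)$. Therefore
\begin{equation}\label{s2}
\e^{-4}D_2+U\ge-U-\rho^\e\la\chi\psi\ra-C_\delta\e.
\end{equation}

\emph{Step 3: Computation of $U$.} On the support of $\chi(z)$,
\[
\varphi(c)=\varphi(\tilde v)+\e z\cdot\nabla\varphi(\tilde v)+O_\delta(\e^3),\qquad|\nabla\varphi|\le C\sqrt\e.
\]
Since $\la w\chi\ra=0$, \eqref{crude} gives $|\int z\chi(z)f\,dw|\le C_\delta\e\,\varpi(v)$. It follows that
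\[
U=\int\tilde F(v)W(v)\,dv+O_\delta(\sqrt\e),\qquad\tilde F=F\varphi(\tilde v),\qquad W(v)=\e^{-2}\int\chi(w-\e v)f(w)\,dw.
\]
On the support of $\tilde F$ we have $\e|v|\le2\sqrt\e$. We insert $f=M+2\e M\Pi g+\e^2M(Y+g^2)$. In the first two parts we shift $w$ by $\e v$ and expand the Gaussian factors. Using $\Pi\chi=0$, we obtain
\[
W(v)=\tfrac12\la\chi A\ra:A(v)+2v\cdot\int\chi\,\nabla(M\Pi g)\,dw+\la\chi\,(Y+g^2)\ra+O_\delta\big(\sqrt\e\,\varpi(v)^2(1+\|Y\|_0)\big).
\]
The coefficients are bounded through $\|\psi\|_1$, hence uniformly in $\delta$:
\[
|\la\chi A\ra|\le C,\qquad\Big|\int\chi\,\nabla(M\Pi g)\,dw\Big|\le C\sqrt\fh,\qquad|\la\chi\,(\Pi g)^2\ra|\le C\fh.
\]
Moreover $g^2-(\Pi g)^2=\frac\e2Y(g+\Pi g)$, so $|\la\chi g^2\ra|\le C\fh+C_\delta\e\|Y\|_0$. For the moments of $\tilde F$, \eqref{crude} and Lemmas \ref{lem:mom} and \ref{lem:heavy} give
\[
\Big|\int\tilde F-\rho^\e\Big|\le C\e,\qquad\Big|\int v\tilde F\Big|\le C(\sqrt\fh+\sqrt\e),\qquad\Big|\int A\tilde F\Big|\le C\big(\fh+\e^2+\sqrt{\tau\sD}\big).
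\]
Since $\|Y\|_1\le C(1+\sqrt\sD)$, we conclude that
\begin{equation}\label{s3}
|U-\rho^\e\la\chi Y\ra|\le C\fh+C_\delta\gamma_\e(1+\sD).
\end{equation}

We multiply \eqref{s2} by $\lambda_\e$ and use \eqref{s1} and \eqref{s3}. Replacing $\lambda_\e$ by $\lambda$ in the main term costs at most $C\gamma_\e(1+\sD)$. This proves the lemma.
\end{proof}

\begin{proposition}\label{prop}
Almost everywhere in $(0,T)\times\T^3$,
\[
\sD+S:\Sigma_f-Z+2\mu|S|^2\ge-C\fh-(C\delta+C_\delta\gamma_\e)(1+\fh+\sD).
\]
\end{proposition}

\begin{proof}
We call a term \emph{negligible} if its absolute value is at most $C\fh+(C\delta+C_\delta\gamma_\e)(1+\fh+\sD)$.

By \eqref{beta}, $|\beta\sqrt{GG_*}-1|\le C\e(|g|+|g_*|)$ on the support of $\psi$. The collision symmetries give $2\lA\psi q\rA=-\frac12\lA[\psi]q\rA$. Thus \eqref{Z} and Lemma \ref{lem:light} yield
\begin{equation}\label{Z1}
\big|Z_1+\tfrac12\lA[\psi]q\rA\big|\le C_\delta\e\,(d\|g\|_1+d^2)\le C_\delta\e\,(1+\fh+\sD).
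\end{equation}

\emph{Case $\fh>1$}: By \eqref{beta} and Lemma \ref{lem:mom},
\[
\iiint b\,\psi^2\beta^2Ff\le10\|\psi\|_1^2\int\varpi F\,dv\le C\fh.
\]
Hence $|Z_2|\le C\sqrt{\fh\sD}+C_\delta\e^2\sD$. By \eqref{Z1} and Lemma \ref{lem:light}, $|Z_1|+|\Sigma_f|\le C\sqrt\sD$ up to negligible terms. Since $\sD-C\sqrt{\fh\sD}\ge-C^2\fh/4$, the claim follows.

\emph{Case $\fh\le1$}: We use Lemma \ref{lem:light}, and \eqref{cell} with $\phi=Y$ and with $\phi=\psi$. Up to negligible terms,
\[
S:\Sigma_f+2\mu|S|^2=\tfrac14\lA[\psi][Y+\psi]\rA+\lambda\rho\la\chi\,(Y+\psi)\ra.
\]
We also use $\sD\ge\|q\|_B^2+\lambda_\e\e^{-4}D_2$, \eqref{Z1}, and Lemma \ref{lem:cross}. Up to negligible terms, the left-hand side of the claim is then at least
\begin{equation}\label{sq}
\|q\|_B^2+\tfrac12\lA[\psi]q\rA+\tfrac14\lA[\psi][Y+\psi]\rA+\lambda(\rho-\rho^\e)\la\chi\,(Y+\psi)\ra.
\end{equation}
Write $q=\frac12[Y]+e$. By \eqref{q} and Lemma \ref{lem:light}, $\|e\|_B\le C(\fh+\e d)$. The first three terms of \eqref{sq} equal
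\[
\big\|\tfrac12[Y+\psi]+e\big\|_B^2-\tfrac12\lA[\psi]e\rA\ge c_0\|Y+\psi\|_1^2-\|e\|_B^2-C\|e\|_B,
\]
where $c_0>0$ comes from \eqref{gap}. The terms in $e$ are negligible. By \eqref{crude}, the last term of \eqref{sq} is bounded in absolute value by
\[
C\sqrt\fh\,\|Y+\psi\|_1\le c_0\|Y+\psi\|_1^2+C\fh.
\]
This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:NS}}
Lemma \ref{lem:moment}, Proposition \ref{prop}, and \eqref{apriori} give, for a.e.\ $t$,
\[
\itx\Big(\sD+S:\Sigma_f+J_f\cdot(\nabla_x\cdot2\mu S)\Big)\ge-C\int_0^t\cH\,ds-C\delta-C_\delta\gamma_\e.
\]
By Lemma \ref{lem:heavy} and \eqref{apriori}, the last term in Lemma \ref{lem:RE} is at most $C\int_0^t\cH\,ds+C\gamma_\e$. Therefore
\[
\cH^\sharp(t)\le4\cH(0)+C\delta+C_\delta\gamma_\e+C\int_0^t\cH^\sharp\,ds,
\]
with $C$ independent of $\delta$ and $\e$. Gr\"onwall's lemma and lower semicontinuity, used as before, give
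\[
\limsup_{\e\to0}\ \sup_{0\le t\le T}\cH(t)\le Ce^{CT}\delta.
\]
Since $\delta$ is arbitrary, the theorem follows.\qed

\appendix
\section{Moment bounds from the relative entropy}\label{app:mom}

\begin{lemma}\label{lem:mom}
Let $a\ge0$ and $H=H(a|M)<\infty$. For $|\zeta|\le\varpi^2$ and $R\ge0$,
\begin{gather*}
\int(\sqrt a-\sqrt M)^2\,dw\le H,\qquad\int_{a>2M}a\,dw\le CH,\\
\Big|\int\zeta(a-M)\,dw\Big|\le C(\sqrt H+H),\qquad\int_{|w|\ge R}\varpi^2a\,dw\le C\big(H+(1+R)^{-4}\big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\eta(y)=y\log y-y+1$. The first two bounds follow from $\eta(y)\ge(\sqrt y-1)^2$, and from $\eta(y)\ge y/C$ for $y\ge2$. Young's inequality $y\xi\le\eta(y)+e^\xi-1$ gives
\[
s\int\zeta(a-M)\,dw\le H+\la e^{s\zeta}-1-s\zeta\ra\le H+Cs^2,\qquad|s|\le\tfrac1{16}.
\]
Taking $s=\pm\min(\sqrt H,\frac1{16})$ proves the third bound. For the fourth, take $\xi=\frac18\varpi^2\mathbf 1_{|w|\ge R}$ and use the Gaussian decay of $e^{\varpi^2/8}M$.
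\end{proof}

The lemma applies to $F$ through the identity $H(F|\rho M)=\rho H(F/\rho\,|M)$.

\section{On admissible solutions}\label{app:ex}

Our theorems hold for every admissible solution, however it is obtained. Smooth, rapidly decaying solutions are admissible with $\fm=0$. We recall where admissible solutions with large data come from. The construction is quoted and not reproved.

For fixed parameters, and in the variable $w/\e$, system \eqref{main} describes two species of hard spheres with masses $1$ and $\e^2$. The scheme of \cite{DL89,DL91} gives a global renormalized solution for data of finite mass, energy, and entropy. It is written out for mixtures with different masses by Luo and Nie \cite{LN26}, on $\R^3$. On the torus the spatial moments are not needed. The solution is a weak $L^1$ limit of solutions $(F_k,f_k)$ of truncated systems. These satisfy the local conservation laws and the H-theorem exactly, and the dissipation is lower semicontinuous along the sequence.

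The remaining step is the observation of Lions and Masmoudi \cite{LM01}. The energy bound makes the densities and momenta converge weakly, which gives \eqref{mass}. Along a subsequence, the matrices
\[
\int v\otimes v\,F_k\,dv+\e^{-2}\int w\otimes w\,f_k\,dw
\]
converge weakly-$*$ as measures. Their limit exceeds the corresponding moment of $(F,f)$ by a nonnegative matrix measure $\fm$, which gives \eqref{mom}. Up to conserved quantities, $\int\mathfrak e\,dx$ is the sum of the lower semicontinuous functional $\iint F\log F+\e^{-2}\iint f\log f$ and half the integrated trace of this matrix. This gives \eqref{ent}.

\begin{thebibliography}{99}

\bibitem{A26} N. J. Alves, From nonisothermal BGK to Euler Maxwellians via relative entropy, arXiv:2603.25487.

\bibitem{BGL93} C. Bardos, F. Golse, and C. D. Levermore, Fluid dynamic limits of kinetic equations II. Convergence proofs for the Boltzmann equation, Comm. Pure Appl. Math., 46, (1993), 667--753.

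\bibitem{BDGR17} E. Bernard, L. Desvillettes, F. Golse, and V. Ricci, A derivation of the Vlasov--Navier--Stokes model for aerosol flows from kinetic theory, Commun. Math. Sci., 15, (2017), 1703--1741.

\bibitem{BB21} A. Bondesan and M. Briant, Stability of the Maxwell--Stefan system in the diffusion asymptotics of the Boltzmann multi-species equation, Comm. Math. Phys., 382, (2021), 381--440.

\bibitem{CCHS25} S. Y. Cho, Y.-P. Choi, B.-H. Hwang, and S. Song, From kinetic mixtures to compressible two-phase flow: A BGK-type model and rigorous derivation, arXiv:2506.19321.

\bibitem{CK04} Y. Cho and H. Kim, Unique solvability for the density-dependent Navier--Stokes equations, Nonlinear Anal., 59, (2004), 465--489.

\bibitem{D79} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal., 70, (1979), 167--179.

\bibitem{D10} R. Danchin, On the well-posedness of the incompressible density-dependent Euler equations in the $L^p$ framework, J. Differential Equations, 248, (2010), 2130--2170.

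\bibitem{DLD96} P. Degond and B. Lucquin-Desreux, The asymptotics of collision operators for two species of particles of disparate masses, Math. Models Methods Appl. Sci., 6, (1996), 405--436.

\bibitem{DG94} L. Desvillettes and F. Golse, A remark concerning the Chapman--Enskog asymptotics, in: Advances in Kinetic Theory and Computing, World Scientific, (1994), 191--203.

\bibitem{DL89} R. J. DiPerna and P.-L. Lions, On the Cauchy problem for Boltzmann equations: global existence and weak stability, Ann. of Math., 130, (1989), 321--366.

\bibitem{DL91} R. J. DiPerna and P.-L. Lions, Global solutions of Boltzmann's equation and the entropy inequality, Arch. Rational Mech. Anal., 114, (1991), 47--55.

\bibitem{FLQW26} Z. Fang, J. Li, K. Qi, and H. Wen, A quantitative hydrodynamic limit for the Vlasov--Fokker--Planck/Navier--Stokes system in the fine particle regime, arXiv:2610.21119.

\bibitem{FQ} Z. Fang and K. Qi, From the Boltzmann equation for gas mixture to the two-fluid incompressible hydrodynamic system, preprint, (2024).

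\bibitem{GLSR} F. Golse, C. D. Levermore, and L. Saint-Raymond, La m\'ethode de l'entropie relative pour les limites hydrodynamiques de mod\`eles cin\'etiques, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1999--2000, \'Ecole Polytechnique.

\bibitem{GSR04} F. Golse and L. Saint-Raymond, The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels, Invent. Math., 155, (2004), 81--161.

\bibitem{GSR09} F. Golse and L. Saint-Raymond, The incompressible Navier--Stokes limit of the Boltzmann equation for hard cutoff potentials, J. Math. Pures Appl., 91, (2009), 508--552.

\bibitem{GJV04} T. Goudon, P.-E. Jabin, and A. Vasseur, Hydrodynamic limit for the Vlasov--Navier--Stokes equations: II. Fine particles regime, Indiana Univ. Math. J., 53, (2004), 1517--1536.

\bibitem{HKM24} D. Han-Kwan and D. Michel, On hydrodynamic limits of the Vlasov--Navier--Stokes system, Mem. Amer. Math. Soc., 302, (2024), no. 1516.

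\bibitem{LS78} O. A. Ladyzhenskaya and V. A. Solonnikov, Unique solvability of an initial- and boundary-value problem for viscous incompressible nonhomogeneous fluids, J. Soviet Math., 9, (1978), 697--749.

\bibitem{LM10} C. D. Levermore and N. Masmoudi, From the Boltzmann equation to an incompressible Navier--Stokes--Fourier system, Arch. Ration. Mech. Anal., 196, (2010), 753--809.

\bibitem{LW26} J. Li and H. Wen, Global hydrodynamic limit of the incompressible Navier--Stokes/Vlasov--Fokker--Planck system with large data, arXiv:2610.25696.

\bibitem{LX26} S. Li and L. Xiong, A rigorous derivation of the Vlasov--Navier--Stokes model from multicomponent Boltzmann equations, arXiv:2608.27864.

\bibitem{L96} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models, Oxford University Press, (1996).

\bibitem{LM01} P.-L. Lions and N. Masmoudi, From the Boltzmann equations to the equations of incompressible fluid mechanics, I, II, Arch. Ration. Mech. Anal., 158, (2001), 173--193, 195--211.

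\bibitem{LN26} Y.-L. Luo and J.-X. Nie, Global renormalized solutions to Boltzmann systems modeling mixture gases of monatomic and polyatomic species, arXiv:2601.07480.

\bibitem{SR03} L. Saint-Raymond, Convergence of solutions to the Boltzmann equation in the incompressible Euler limit, Arch. Ration. Mech. Anal., 166, (2003), 47--80.

\bibitem{Sone} Y. Sone, Molecular Gas Dynamics: Theory, Techniques, and Applications, Birkh\"auser, (2007).

\bibitem{WWX26} G. Wang, T. Wu, and L. Xiong, Acoustic limit of Boltzmann equations for gas mixture, arXiv:2603.21646.

\bibitem{Y91} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, Lett. Math. Phys., 22, (1991), 63--80.

\end{thebibliography}
\end{document}
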